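\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Uq}{U_{\mathrm q}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Convergent analytical criteria for ignition of excitation waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how strong a spatially extended stimulus must be to ignite a wave in a bistable or excitable medium. Bezekci, Idris, Simitev and Biktashev (2015) estimated this threshold from linear and quadratic approximations of the stable manifold of a critical solution, with no control of the error. Here we obtain criteria that provably converge to the exact threshold. They use only the expansion of the response in powers of the stimulus amplitude. For the Zeldovich--Frank-Kamenetsky equation, with any threshold parameter and any stimulus extent, the critical amplitude is the sum of an explicit series of nonnegative terms. In the small-threshold limit, $2n$ coefficients give upper and lower bounds with relative gap at most $[\ln(6n)/(2n-3)]^2$, uniformly in the extent. Closed-form bounds show that in this limit the linear theory overestimates the threshold of a narrow stimulus by at least $29\%$. We also give a convergent criterion for multicomponent systems with polynomial kinetics, including the FitzHugh--Nagumo system.
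\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Nerve fibres, heart muscle and combustible mixtures all recover from a weak local disturbance and answer a strong one with a travelling wave. The dividing line depends on the size of the disturbed region as well as on the amplitude. In applications it matters on which side of this line an estimate falls: a pacemaker needs a stimulus that is certain to succeed, while fire safety needs a level that is certain to fail. It is therefore desirable to have analytical criteria whose error has a known sign and can be made arbitrarily small.

\subsection{Problem formulation}

Following Ref.~\cite{BISB}, we consider ``stimulation by voltage'' of a reaction-diffusion system,
\begin{equation}\label{RDS}
 \bu_t=\mathbf D\bu_{xx}+\mathbf J\bu+\mathbf N(\bu),\qquad
 \bu(x,0)=z\mathbf X(x),\qquad x\in\mathbb R .
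\end{equation}
The resting state is $\bu=0$, the matrix $\mathbf D$ is diagonal and nonnegative, and $\mathbf N$ is a real polynomial of degree $m\ge2$ without constant or linear terms. The stimulus has a bounded nonzero profile $\mathbf X$ and an amplitude $z$. We write $|\cdot|_\infty$ for the supremum over $x$, put $\mathcal A=\mathbf D\partial_x^2+\mathbf J$, and assume that the resting state is linearly stable:
\begin{equation}\label{stable}
 |e^{t\mathcal A}\mathbf v|_\infty\le C_0e^{-\sigma t}|\mathbf v|_\infty,\qquad\sigma>0 .
\end{equation}

We allow $z$ to be complex. Let $\B$ be the set of $z$ for which the solution exists for all $t>0$ and tends to zero uniformly. The \emph{threshold} is
\begin{equation}
 U^*=\inf\{z>0:\ z\notin\B\}\in(0,\infty].
\end{equation}
For a rectangular profile of unit height on $|x|<x_s$, the function $U^*(x_s)$ is the \emph{strength-extent curve}.

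\subsection{Aims}

The existing analytical criteria rest on the observation that the threshold surface is the stable manifold of a critical nucleus~\cite{MM,Flores}. Neu \textit{et al.}~\cite{Neu} approximated this manifold by a two-mode projection, and Idris and Biktashev~\cite{IB} by its tangent space. Bezekci \textit{et al.}~\cite{BISB} added a quadratic correction and extended the linear theory to critical fronts and pulses. Later work treated current stimuli and slow-fast systems~\cite{BB17,BB20,MB}. A rectangular stimulus is not close to the critical solution, and these formulas come with no error estimate.

On the rigorous side, the threshold of a scalar bistable equation is known to be sharp~\cite{Zlatos,DM,Polacik,MZ}. Alfaro, Ducrot and Faye~\cite{ADF} located the critical extent to within a factor of two in the limit of wide stimuli. Nadin~\cite{Nadin} expressed variations of the threshold through an adjoint problem along the threshold trajectory, which is itself unknown. We are not aware of a published analytical criterion that converges to $U^*$ for a given stimulus.

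Our aim is to supply such criteria. We expand about the resting state, where every term is given by quadratures, and recover $U^*$ from the behaviour of the solution at complex amplitudes.

The paper is arranged as follows. Section~\ref{methods} gives a criterion, Eq.~\eqref{general}, that converges for every system~\eqref{RDS} satisfying~\eqref{stable}. Section~\ref{zfk} treats the Zeldovich--Frank-Kamenetsky (ZFK) equation and gives the exact series~\eqref{series}, together with lower bounds that converge at the algebraic rate~\eqref{rate}. Section~\ref{small} treats its small-threshold limit, the ``fully analytical'' case of Refs.~\cite{IB,BISB}. There we obtain the two-sided bounds~\eqref{twosided} with the explicit error~\eqref{uniform}, and compare them with the earlier theory. Section~\ref{fhn} deals with the FitzHugh--Nagumo system, and Section~\ref{discussion} with the limitations of the results. Longer estimates are in the appendices.

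\section{Methods}\label{methods}

\subsection{Expansion about the resting state: principal approach}

Problem~\eqref{RDS} is equivalent to
\begin{equation}\label{mild}
 \bu=z\bu_1+\G\mathbf N(\bu),\qquad \bu_1=e^{t\mathcal A}\mathbf X,\qquad
 (\G\mathbf g)(t)=\int_0^te^{(t-t')\mathcal A}\mathbf g(t')\dd t' .
\end{equation}
We use the norm
\[
 \|\bu\|=\sup_{t\ge0}|\bu(t)|_\infty+\int_0^\infty|\bu(t)|_\infty\dd t ,
\]
in which multiplication and $\G$ are bounded operations.

By~\eqref{stable} there is a $\delta_0>0$ such that any solution, real or complex, decays exponentially once $|\bu|_\infty\le\delta_0$. On finite time intervals the solution depends analytically on $z$. Hence $\B$ is open, and $z\mapsto\bu$ is analytic on $\B$ in the norm $\|\cdot\|$. Near $z=0$,
\begin{equation}\label{recursion}
 \bu=\sum_{j\ge1}z^j\bu_j,\qquad
 \bu_j=\G\,[z^j]\,\mathbf N\Big(\sum_{i<j}z^i\bu_i\Big)\quad(j\ge2),
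\end{equation}
where $[z^j]$ extracts a Taylor coefficient. The functions $\bu_j$ are the only input of the criteria below.

\subsection{A convergent criterion in the general setting}

The radius of convergence of~\eqref{recursion} need not equal $U^*$, since it may be set by complex singularities. We avoid these by the classical device of a conformal rearrangement. For $n\ge3$ put
\[
 h=(\ln n)^{-1/2},\qquad \phi(w)=1-(1-w)^h ,
\]
and define polynomials in $U$ by
\begin{equation}
 \mathbf P_k(U)=\sum_{j=1}^kU^j\,\bu_j\,[w^k]\phi(w)^j .
\end{equation}
These are the Taylor coefficients in $w$ of the solution with amplitude $U\phi(w)$. Our estimate of the threshold is
\begin{equation}\label{root}
 \widetilde U_n=\min\Big\{U>0:\ \max_{k\le n}\|\mathbf P_k(U)\|=\ln n\Big\}.
\end{equation}
It exists because $\mathbf P_k(0)=0$ and $\mathbf P_1=hU\bu_1$.

The function $\phi$ maps the unit disc into an $O(h)$ neighbourhood of $[0,1]$. Fix $U'<U^*$. For large $n$, all points $U\phi(w)$ with $0\le U\le U'$ and $|w|<1$ lie in one compact subset of $\B$. Cauchy's estimate then bounds $\|\mathbf P_k(U)\|$ independently of $k$ and $n$, so $\widetilde U_n>U'$ for large $n$.

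In the opposite direction, Appendix~\ref{residual} shows that all positive amplitudes up to $\widetilde U_n\phi(1-n^{-1/(m+1)})$ belong to $\B$ when $n\ge n_0$. Here $n_0$ depends on the medium but not on the stimulus. Together these facts give
\begin{equation}\label{general}
 U^*\ge\Big(1-e^{-\sqrt{\ln n}/(m+1)}\Big)\widetilde U_n\quad(n\ge n_0),
 \qquad \lim_{n\to\infty}\widetilde U_n=U^* .
\end{equation}
Nothing has been assumed about the existence, shape or spectrum of a critical solution.

\subsection{Moment representation}

For scalar equations we shall obtain sharper results from the following form of Nevanlinna's theorem~\cite{Akhiezer}. Let $F$ be analytic in $\mathbb C\setminus[1/s_0,\infty)$ and real on $(-\infty,1/s_0)$, with $F(0)=0$ and $\im F\ge0$ in the upper half-plane. Then
\begin{equation}\label{nevanlinna}
 F(y)=\int_{[0,s_0]}\frac{y\dd\mu(s)}{1-sy}
\end{equation}
for a finite positive measure $\mu$. In particular, $[y^{j+1}]F=\int s^j\dd\mu$.

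\section{Zeldovich--Frank-Kamenetsky equation}\label{zfk}

\subsection{Model formulation}

The ZFK, or Nagumo, equation is
\begin{equation}\label{ZFK}
 u_t=u_{xx}+f(u),\qquad f(u)=u(u-\theta)(1-u),\qquad 0<\theta<\tfrac12 .
\end{equation}
Let $X$ be even and compactly supported, with $0\le X\le1$. By the theorem of Du and Matano~\cite{DM}, if $U^*<\infty$ then $u\to1$ locally uniformly for $z>U^*$. At $z=U^*$ the solution converges uniformly to the critical nucleus $\hat u$, the even positive steady state that vanishes at infinity. We denote by $\lambda_1>0$ the largest eigenvalue of $\partial_x^2+f'(\hat u)$. The nucleus and $\lambda_1$ will appear only in the error estimate.

We measure the response to the stimulus by
\begin{equation}\label{Lambda}
 \Lambda(z)=\kappa z+\iint u\dd x\dd t=\sum_{j\ge1}\Lambda_jz^j,
 \qquad\kappa=9+2\int X\dd x ,
\end{equation}
where the double integral is over $x\in\mathbb R$, $t>0$, and the series holds near $z=0$. On compact subsets of $\B$ we have $|u|_t\le|u|_{xx}+(C|u|_\infty-\theta)|u|$, with $|u|_\infty$ integrable in time. Thus $|u|\le C'u_1$, and $\Lambda$ is analytic on $\B$. For the rectangular stimulus, \eqref{recursion} gives
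\[
 \Lambda_1=9+4x_s+\frac{2x_s}{\theta},\qquad
 \Lambda_2=\frac{1+\theta}{2\theta^2}\Big(2x_s-\frac{1-e^{-2x_s\sqrt\theta}}{\sqrt\theta}\Big),
\]
and so on.

The singularities of $\Lambda(z)$ are hard to locate. We show instead that its inverse is analytic in a strip of known width. A change of variable that clears a strip of singularities is the idea behind Sundman's series for the three-body problem~\cite{Sundman}.

\subsection{A priori bound for complex amplitudes}

With $u=a+ib$, Eq.~\eqref{ZFK} becomes
\begin{align}
 a_t&=a_{xx}+f(a)+(3a-1-\theta)b^2,\label{areal}\\
 b_t&=b_{xx}+\big(f'(a)+b^2\big)b .\label{bimag}
\end{align}
By the maximum principle $b$ has the sign of $\im z$, and therefore so does $\im\Lambda$.

Let $z\in\B$ and $0<\im\Lambda<\pi$. Put $b_0=1/\sqrt6$ and $B(t)=\int b\dd x$. Initially $b\le\im z<\pi/9<b_0$. Suppose that $|b|_\infty$ first reaches $b_0$ at time $T$. Since $f'\le(1-\theta+\theta^2)/3<1/3$, we have $b_t\le b_{xx}+b/2$ up to that time. Comparison with the heat equation gives
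\[
 b_0e^{-T/2}\le\im z,\qquad
 b_0\sqrt{4\pi\tau}\,e^{-\tau/2}\le B(T-\tau)\quad(0<\tau\le T).
\]
We split the following integral at $\tau=T$ and use $\sqrt\tau\le\sqrt T+\sqrt{\tau-T}$ in the tail:
\begin{align*}
 \frac{2\pi}{\sqrt3}=b_0\int_0^\infty\sqrt{4\pi\tau}\,e^{-\tau/2}\dd\tau
 &\le\int_0^TB\dd t+b_0e^{-T/2}\big(2\sqrt{4\pi T}+2\sqrt2\,\pi\big)\\
 &\le\int_0^TB\dd t+2B(0)+9\im z\le\im\Lambda<\pi .
\end{align*}
This is a contradiction. Taking complex conjugates as well, we conclude that
\begin{equation}\label{bbound}
 |b|\le1/\sqrt6\quad\text{and}\quad\iint|b|<\pi\qquad\text{for all }
 z\in\Omega=\{z\in\B:\ |\im\Lambda(z)|<\pi\}.
\end{equation}

\subsection{Inversion of the response}

Next we estimate the real part for $z\in\Omega$. By~\eqref{bbound}, the reaction term in~\eqref{areal} has the sign of $-a$ when $|a|\ge2$, so $|a|\le\max(2,|z|)$.

If $\re z\le0$, then $a\le0$ throughout, because the reaction term is nonpositive at $a=0$. If $\re z>0$, the negative part $a_-=\max(-a,0)$ vanishes initially and satisfies, in the sense of distributions,
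\[
 (\partial_t-\partial_x^2+\theta)a_-\le-a_-^2+(3a_-+1+\theta)b^2
 \le\big(1+\theta+\tfrac94b^2\big)b^2\le2b^2 .
\]
Hence $\iint a_-\le(2/\theta)\iint b^2<3/\theta$. In both cases
\begin{equation}\label{abound}
 \kappa|\re z|+\iint|a|\le|\re\Lambda(z)|+6/\theta .
\end{equation}

Let $\Sigma$ be the strip $|\im\Lambda|<\pi$, and suppose that $z_k\in\Omega$ and $\Lambda(z_k)$ converges in $\Sigma$. By~\eqref{abound} and $|\im z_k|<\pi/9$, a subsequence of $z_k$ converges to some $z$. The corresponding solutions are uniformly bounded, so the solution with amplitude $z$ is global and bounded. By Fatou's lemma it has $\iint|u|<\infty$. By parabolic regularity it is uniformly continuous for $t\ge1$, and so it tends to zero uniformly. Thus $z\in\B$, and $z\in\Omega$ by continuity of $\Lambda$.

We have shown that $\Lambda:\Omega\to\Sigma$ is proper. A proper analytic map into a connected domain takes every value the same number of times, counted with multiplicity. The value zero can only be taken at real $z$, where $\Lambda$ has the sign of $z$. Since $\Lambda_1>0$, it is taken exactly once.

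Therefore $\Lambda$ has an analytic inverse $Z:\Sigma\to\Omega$. This inverse preserves the sign of the imaginary part and maps $[0,\infty)$ increasingly onto $[0,U^*)$.

\subsection{Strength-extent curve}

The map $y\mapsto-\ln(1-y)$ takes $\mathbb C\setminus[1,\infty)$ onto $\Sigma$ and preserves the sign of the imaginary part. So
\[
 F(y)=Z\big(-\ln(1-y)\big)=\sum_{j\ge1}F_jy^j
\]
has the form~\eqref{nevanlinna} with $s_0=1$, and $F(y)\to U^*$ as $y\nearrow1$. Monotone convergence and Lagrange's inversion formula give the exact threshold,
\begin{equation}\label{series}
 U^*=\int\frac{\dd\mu(s)}{1-s}=\sum_{j=1}^\infty F_j,\qquad
 F_j=\frac1j\,[z^{j-1}]\Big(\frac{z}{1-e^{-\Lambda(z)}}\Big)^j\ge0 .
\end{equation}
The term $F_j$ is a rational function of $\Lambda_1,\dots,\Lambda_j$. The formula holds for every $\theta\in(0,1/2)$ and every extent. The series diverges exactly when no amplitude ignites a wave.

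Because the $F_j$ are moments, the series can be accelerated by Pad\'e approximants, which we use in their variational form~\cite{Baker}. For real polynomials $q$ of degree less than $n$, put
\begin{equation}\label{pade}
 U_n=\sup_q\int\big[2q-(1-s)q^2\big]\dd\mu=\sum_{i,j=1}^nF_i\,(\mathsf M^{-1})_{ij}F_j,
 \qquad \mathsf M_{ij}=F_{i+j-1}-F_{i+j},
\end{equation}
where the second form applies when $\mathsf M$ is invertible. In terms of $r=1-(1-s)q$ the integrand is $(1-r^2)/(1-s)$. This shows that $U_n\le U^*$, and the choice $r=s^n$ shows that $U_n\ge F_1+\dots+F_{2n}$. Hence $U_n\nearrow U^*$.

To estimate the error when $U^*<\infty$, write $1-s=\sin^2\vartheta$ and take
\[
 r=\frac{\sin((2n+1)\vartheta)}{(2n+1)\sin\vartheta},
\]
a polynomial of degree $n$ in $s$ with $r=1$ at $s=1$. With $\epsilon=(2n+1)^{-2}$ we have $r^2\le\min\{1,\epsilon/(1-s)\}\le2\epsilon/(1-s+\epsilon)$. Therefore
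\[
 U^*-U_n\le\int\frac{2\epsilon\dd\mu}{(1-s)(1-s+\epsilon)}
 =2\big[U^*-Z\big(\ln(1+1/\epsilon)\big)\big].
\]
Appendix~\ref{lifetime} shows that $U^*-Z(\Lambda)=O(e^{-\omega\Lambda})$ for every $\omega<\lambda_1/\int\hat u\dd x$. We conclude that
\begin{equation}\label{rate}
 0\le U^*-U_n=O(n^{-2\omega})\qquad\text{for every }\omega<\frac{\lambda_1}{\int\hat u\dd x}.
\end{equation}

\section{The small-threshold limit}\label{small}

\subsection{Model formulation}

If $u$, $x$ and $t$ are measured in units of $\theta$, $\theta^{-1/2}$ and $\theta^{-1}$, then as $\theta\to0$ Eq.~\eqref{ZFK} becomes
\begin{equation}\label{quad}
 u_t=u_{xx}-u+u^2,\qquad u(x,0)=zX(x).
\end{equation}
We take $X\ge0$ bounded, even and nonincreasing in $|x|$, and denote the threshold of~\eqref{quad} by $\Uq$. By~\eqref{recursion}, every $u_j$ is positive for $t>0$ and nonincreasing in $|x|$. Our data will be the numbers
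\begin{equation}
 \ell_j=\int_0^\infty u_j(0,t)\dd t .
\end{equation}

Let $1/s(t)$ be the supremum of the positive amplitudes for which the solution is bounded on $[0,t]$. The function $s(t)$ is nondecreasing. Comparison with uniform solutions gives $s(t)\le\min(1,t)|X|_\infty$. We put $s_*=s(\infty)$. Monotone iteration of~\eqref{mild} shows that the series~\eqref{recursion} converges to the solution on $[0,t]$ whenever $|z|<1/s(t)$.

\subsection{The moment problem}

Solutions of~\eqref{quad} with nonreal $z$ do not blow up. For the equation without the linear term, global existence results of this kind are due to Guo \textit{et al.}~\cite{GNSY}; we include the short proof needed here. Let $\im z>0$ and $u=a+ib$. Then $b_t=b_{xx}+(2a-1)b$, so $b>0$. Direct calculation shows that $\rho=|u|^2/b$ satisfies
\[
 \rho_t-\rho_{xx}+\rho=-\frac2b\Big(a_x-\frac ab\,b_x\Big)^2\le0 .
\]
On a compact interval of existence, comparison gives $|u|\le Cu_1$ and $b\ge cu_1$ with $c>0$, so $\rho$ is bounded. Moreover, \eqref{mild} gives $u=zu_1(1+O(t))$ uniformly as $t\to0$. The maximum principle therefore yields $|u|\le\rho\le|z|^2u_1/\im z$, which excludes blow-up. For $z<0$ we have $zu_1\le u\le0$, with the same conclusion.

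Thus~\eqref{nevanlinna} applies at each point $(x,t)$:
\begin{equation}\label{stieltjes}
 u(x,t)=\int_{[0,s(t)]}\frac{z\dd\nu_{x,t}(s)}{1-sz},\qquad u_{j+1}\le s_*u_j .
\end{equation}
For $0<z<1/s_*$ this gives $u\le zu_1/(1-s_*z)\to0$, while larger amplitudes blow up. Hence $\Uq=1/s_*$. Also $\ell_{j+1}=\int s^j\dd\nu$, where $\nu=\int_0^\infty\nu_{0,t}\dd t$ is a finite measure on $[0,s_*]$.

Finitely many moments cannot in general bound the support of a measure from above, because its edge may carry very little mass. The key to two-sided bounds is that this cannot happen for $\nu$.

Fix $t,\tau>0$ with $\delta=s(t+\tau)-s(t)>0$. If $s(t)<y<s(t+\tau)$, the solution with amplitude $1/y$ exists at time $t$ and blows up by time $t+\tau$. Its maximum is at $x=0$, so comparison with $\dot u=u^2$ forces $\tau u(0,t)\ge1$. We insert~\eqref{stieltjes} and let $y\nearrow s(t+\tau)$ to obtain
\[
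 \frac\delta\tau\le\int_{[0,s(t)]}\frac{\delta}{\delta+s(t)-s}\dd\nu_{0,t}(s).
\]
The right-hand side is at most $u_1(0,t)\le|X|_\infty$, so $s(t)$ is Lipschitz. As $\delta\to0$ the integrand tends to the indicator of the point $s(t)$. Dominated convergence then gives
\[
 s'(t)\le\nu_{0,t}(\{s(t)\})\qquad\text{for almost every }t .
\]
So the moving edge carries an atom at least as large as its speed. Integrating over time, we find for every continuous $g\ge0$
\begin{equation}\label{density}
 \int g\dd\nu\ge\int_0^\infty g(s(t))\,s'(t)\dd t=\int_0^{s_*}g(s)\dd s .
\end{equation}

\subsection{Two-sided bounds}

For $i,j=1,\dots,n$ define
\begin{align*}
 s_n^-&=\text{the largest root $y$ of }\ \det\big(y\,\ell_{i+j-1}-\ell_{i+j}\big)=0,\\
 s_n^+&=\text{the smallest positive root $y$ of }\ \det\Big(\ell_{i+j-1}-\frac{y^{i+j-1}}{i+j-1}\Big)=0 .
\end{align*}
The roots of the first equation are the nodes of the $n$-point Gauss quadrature for $\nu$, and they lie in $(0,s_*)$. The second matrix represents the form $\int p^2\dd\nu-\int_0^yp^2\dd s$ on polynomials of degree less than $n$. By~\eqref{density} this form is positive definite for $0<y<s_*$. Therefore
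\begin{equation}\label{twosided}
 1/s_n^+\le\Uq\le1/s_n^-\qquad\text{for every }n\ge1 .
\end{equation}

To estimate the gap, let $n\ge2$ and $K=\ell_1\Uq$. By~\eqref{density}, $K\ge1$. Take the Chebyshev polynomial $p=T_{n-1}(2s/s_n^--1)$. The quadrature is exact for $p^2$ and its positive weights sum to $\ell_1$. Since $|p|\le1$ at the nodes,
\[
 \int_0^{s_n^+}p^2\dd s\le\int p^2\dd\nu\le\ell_1\le Ks_n^+ .
\]
Thus the function $I(y)=y^{-1}\int_{s_n^-}^yp^2\dd s$, which increases for $y>s_n^-$, satisfies $I(s_n^+)\le K$. Put $y=s_n^-\cosh^2\eta$ and $k=4(n-1)$. Then
\[
 I=\frac{1}{\cosh^2\eta}\int_0^\eta\cosh^2\frac{k\eta'}2\,\sinh2\eta'\dd\eta'
 \ge\frac{e^{-2\eta}}2\int_0^\eta\eta'e^{k\eta'}\dd\eta'
 >\frac{(k\eta-1)e^{(k-2)\eta}}{2k^2}.
\]
At $\eta_0=\ln(Kk^2)/(k-2)$ we have $k\eta_0>3$, so $I>K$ there. Hence $s_n^+<s_n^-\cosh^2\eta_0$, which gives
\begin{equation}\label{gap}
 1-\frac{s_n^-}{s_n^+}\le\eta_0^2=\bigg[\frac{\ln\big(4\sqrt K\,(n-1)\big)}{2n-3}\bigg]^2 .
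\end{equation}

It remains to bound $K$, for which we use Kaplan's eigenfunction argument~\cite{Kaplan}. The nucleus of~\eqref{quad} is $\hat u=\frac32\sech^2(x/2)$, with unstable mode $V_1=\sech^3(x/2)$ and eigenvalue $5/4$. The quantity $A=\int V_1(u-\hat u)\dd x$ obeys $\dot A=\frac54A+\int V_1(u-\hat u)^2\dd x$, so the solution cannot decay if $A(0)>0$. Since $\int V_1\hat u\dd x=9\pi/8$,
\begin{equation}\label{linear}
 \Uq\le U_{\mathrm{lin}}=\frac{9\pi}{8\int V_1X\dd x}.
\end{equation}
Here $U_{\mathrm{lin}}$ is the linear approximation of Refs.~\cite{IB,BISB}.

On the other hand, $\ell_1=\frac12\int e^{-|x|}X\dd x$. The function $\ln(V_1e^x)$ is concave and starts from zero with positive slope. So $V_1-e^{-x}$ changes sign only once on $x>0$, from positive to negative. Its integral over $x>0$ is $\pi/2-1>0$, so its integral over every interval $[0,R]$ is nonnegative. As $X$ is a superposition of centred rectangles, $2\ell_1\le\int V_1X\dd x$. Thus $K\le9\pi/16$ and $4\sqrt K<6$, and~\eqref{gap} becomes
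\begin{equation}\label{uniform}
 1-\frac{s_n^-}{s_n^+}\le\Big[\frac{\ln(6n)}{2n-3}\Big]^2,\qquad n\ge2,
\end{equation}
for all the profiles $X$ considered in this section.

\subsection{Strength-extent curve}

For a rectangle of half-width $\xi$ we write $\Uq=\Uq(\xi)$. The bound $\Uq\ge1/\ell_1$, which is of the type used by Weissler~\cite{Weissler}, and the inequality $u_2\le s_*u_1$ give (Appendix~\ref{closed})
\begin{equation}\label{first}
 \frac1{1-e^{-\xi}}\le\Uq(\xi)\le\Big[1-\frac{1-e^{-\sqrt2\xi}}{\sqrt2\,\xi}\Big]^{-1}.
\end{equation}
The next order shows that, as $\xi\to0$, every limit point $Q$ of the critical charge $2\xi\Uq(\xi)$ satisfies
\begin{equation}\label{charge}
 2.279\ldots=3^{3/4}\le Q\le\frac{\pi\sqrt{5/8}}{\arctan\sqrt{5/3}}=2.724\ldots
\end{equation}

These bounds carry over to the ZFK equation. Appendix~\ref{finite} shows that
\begin{equation}\label{bracket}
 \theta\,\Uq\big(x_s\sqrt{\theta(1-\theta)}\big)\le U^*(x_s)\le
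 \frac{2\theta\,\Uq(x_s\sqrt\theta)}{1+\theta+\sqrt{(1+\theta)^2-\frac{20}3\theta\,\Uq(x_s\sqrt\theta)}} .
\end{equation}
The left inequality always holds, and the right one holds whenever the square root is real. The function $\Uq(\xi)$ is nonincreasing, and $\Uq=K/\ell_1\le\frac{9\pi}{16}(1+1/\xi)$. It follows that
\begin{equation}
 U^*(x_s)=\theta\,\Uq(x_s\sqrt\theta)\,\big[1+O(\theta+\sqrt\theta/x_s)\big]
 \qquad\text{as }\theta+\sqrt\theta/x_s\to0 .
\end{equation}

In particular, for any fixed $x_s$ the limit points of $2x_sU^*/\sqrt\theta$ as $\theta\to0$ lie in the interval~\eqref{charge}. The linear theory~\eqref{linear} gives $9\pi/8=3.534\ldots$ for this number. The quadratic theory, in the one-mode form used for the ZFK equation in Ref.~\cite{BISB}, gives $3.39\ldots$ (Appendix~\ref{closed}). These predictions are too high by at least $29\%$ and $24\%$ respectively. The midpoint of~\eqref{charge} is correct to within $10\%$, and~\eqref{twosided} reaches any prescribed accuracy.

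\section{FitzHugh--Nagumo system}\label{fhn}

\subsection{Model formulation}

The FitzHugh--Nagumo system is
\begin{equation}
 u_t=u_{xx}+u(u-\beta)(1-u)-v,\qquad v_t=\gamma(\alpha u-v),
\end{equation}
with $\alpha,\beta,\gamma>0$. It has no comparison principle, and the critical solution used in Refs.~\cite{BISB,MB} is a moving pulse. The linear theory of those papers needs a heuristic rule for positioning that pulse relative to the stimulus.

\subsection{Strength-extent curve}

To apply Section~\ref{methods} we need only check~\eqref{stable}. The operator $\mathcal A$ is a bounded perturbation of $\mathrm{diag}(\partial_x^2,0)$, so it is sectorial in $L^\infty$. Eliminating $v$ from the resolvent equation leaves the operator
\[
 \lambda+\beta+\frac{\alpha\gamma}{\lambda+\gamma}-\partial_x^2 .
\]
For $\re\lambda>-\min(\beta,\gamma)$ its constant term has positive real part, so it is invertible. The growth bound of an analytic semigroup equals the spectral bound~\cite{Lunardi}, and~\eqref{stable} follows.

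Hence~\eqref{general} holds with $m=3$. The estimates~\eqref{root} converge to $U^*(x_s)$ for all positive parameter values and all extents, and no shift has to be chosen. Here $U^*$ is the least amplitude at which the medium fails to return to rest. That pulses emerge above it is assumed in Ref.~\cite{BISB} and is not proved here.

\section{Discussion}\label{discussion}

The ignition threshold can be recovered exactly from the weakly nonlinear response of the resting medium. We have obtained:
\begin{itemize}
\item a convergent criterion for all systems with polynomial kinetics and a stable resting state;
\item an exact series, and lower bounds converging at an algebraic rate, for the ZFK equation;
\item two-sided bounds with a uniform explicit error in its small-threshold limit.
\end{itemize}
The proofs of~\eqref{general}, \eqref{twosided} and~\eqref{gap} do not use the dimension of space. They hold in $\mathbb R^d$, the last two for radially nonincreasing profiles.

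The three results differ in practical value. The small-threshold bounds improve on the earlier formulas for narrow stimuli already at orders that can be evaluated by hand. At finite $\theta$ the guaranteed convergence is slow: for $\theta=0.15$, where $\int\hat u\dd x\approx2.53$ and Ref.~\cite{BISB} reports $\lambda_1\approx0.1425$, the exponent in~\eqref{rate} is about $0.11$. We therefore do not claim that low orders of~\eqref{pade} are more accurate than the linear theory. For the general criterion~\eqref{root} we have proved convergence but no rate.

Several questions remain. The estimate leading to~\eqref{bbound} is crude, and a wider strip would increase the exponent in~\eqref{rate} in proportion. An analogue of~\eqref{density} for the cubic equation might give convergent bounds from both sides at every $\theta$. Finally, the McKean, sodium-front and Beeler--Reuter models of Ref.~\cite{BISB} have nonpolynomial kinetics and are not covered by our proofs.

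\appendix

\section{Residual estimate for the general criterion}\label{residual}

We test a truncated amplitude series by its residual, as Morosi and Pizzocchero~\cite{MP} did for the Navier--Stokes equations. The constants $C$ depend only on the medium.

Let $U=\widetilde U_n$, $\epsilon=n^{-1/(m+1)}$ and $0\le w\le1-\epsilon$. The sum $\mathbf S=\sum_{k\le n}\mathbf P_k(U)w^k$ satisfies $\|\mathbf S\|\le H$, where $H=\epsilon^{-1}\ln n$. Its residual
\[
 \mathbf R=U\phi(w)\bu_1+\G\mathbf N(\mathbf S)-\mathbf S
\]
is a power series in $w$ with no terms of degree $n$ or less. The coefficients of $\phi$ are nonnegative with sum one, and $U\|\bu_1\|\le h^{-1}\ln n$. The norms of the coefficients of $\mathbf S$ sum to at most $n\ln n$. Therefore
\[
 \|\mathbf R\|\le C(n\ln n)^me^{-n\epsilon}.
\]

Let $\bu$ be the solution with amplitude $U\phi(w)$, and put $d(t)=\sup_{t'\le t}|\bu(t')-\mathbf S(t')|_\infty$. While $d\le1$, Eq.~\eqref{mild} gives
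\[
 d(t)\le\|\mathbf R\|+L\int_0^t|\mathbf S(t')|_\infty\,d(t')\dd t'+\frac L\sigma\,d(t)^2,
 \qquad L=CH^{m-2}.
\]
While $d\le\delta_1=\min\{1,\sigma/(2L),\delta_0/2\}$, the last term is at most $d/2$, and Gronwall's inequality yields
\[
 d\le2\|\mathbf R\|e^{2LH}\le C(n\ln n)^m\exp\big(CH^{m-1}-n\epsilon\big).
\]
Now $n\epsilon=n^{m/(m+1)}$, whereas $H^{m-1}=(\ln n)^{m-1}n^{(m-1)/(m+1)}$. The bound thus decays faster than any power of $n$, and is below $\delta_1/2$ for $n\ge n_0$. By continuation it holds for all $t$. Since $\mathbf S(t)\to0$, eventually $|\bu|_\infty\le\delta_0$, so $U\phi(w)\in\B$. Finally, $\phi(1-\epsilon)=1-e^{-\sqrt{\ln n}/(m+1)}$.

\section{Growth of the response near the threshold}\label{lifetime}

Let $u^*$ and $u$ solve~\eqref{ZFK} with amplitudes $U^*$ and $U^*-\delta$. We have $f(u)\le-\theta u/4$ on $[0,\theta/2]$, and $u^*\to\hat u$ uniformly. Comparison outside a large interval gives $u^*\le Ce^{-\sqrt\theta|x|/2}$ for all $t$. Hence $\int u^*\dd x\to\int\hat u\dd x$.

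Fix a small $\epsilon>0$. There is a $t_0$, independent of $\delta$, such that $v=u^*-u\ge0$ satisfies
\[
 v_t\ge v_{xx}+\big(f'(\hat u)-\epsilon-Cv\big)v,\qquad t\ge t_0 .
\]
Choose an interval on which the principal Dirichlet eigenvalue of $\partial_x^2+f'(\hat u)$ exceeds $\lambda_1-\epsilon$. Let $\psi$ be the eigenfunction, with maximum one and extended by zero. Since $v(t_0)\ge\delta e^{-Ct_0}e^{t_0\partial_x^2}X\ge c\delta\psi$, comparison gives
\[
 v\ge c\delta\,e^{(\lambda_1-3\epsilon)(t-t_0)}\psi
\]
until the coefficient of $\psi$ reaches a fixed $\eta\le\epsilon/C$. This happens at $t_1=(\lambda_1-3\epsilon)^{-1}\ln(1/\delta)+O(1)$. At that time $u\le\hat u-\eta\psi+o(1)$ uniformly, as $\delta\to0$.

Take $\eta$ small enough that $\hat u-\eta\psi$ is positive and has a lower value than $\hat u$ of the energy $\int\big(u_x^2/2-\int_0^uf\big)\dd x$. This is possible because the second variation along $\psi$ is negative. The solution starting from $\hat u-\eta\psi$ stays between $0$ and $\hat u$, so it is precompact and approaches steady states in that range. The only such states are $0$ and $\hat u$, and the energy excludes $\hat u$. So this solution is below $\theta/4$ at some time $t_2$.

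By comparison and continuous dependence, $u\le\theta/2$ at time $t_1+t_2$ for all small $\delta$. From then on $\int u\dd x$ decays exponentially, and before then it is at most $\int u^*\dd x$. Thus
\[
 \Lambda(U^*-\delta)\le\frac{\int\hat u\dd x+\epsilon}{\lambda_1-3\epsilon}\,\ln\frac1\delta+O(1),
\]
which is the estimate used in~\eqref{rate}.

\section{Closed-form coefficients}\label{closed}

For Eq.~\eqref{quad} with integrable $X$, put $m_j=\lim_{t\to\infty}e^t\int u_j\dd x$. Then
\[
 m_1=\int X\dd x,\qquad m_2=\iint e^tu_1^2,\qquad m_3=2\iint e^tu_1u_2 .
\]
Equations~\eqref{density} and~\eqref{stieltjes} give
\begin{equation}\label{low}
 (j\ell_j)^{-1/j}\le\Uq\le m_j/m_{j+1}.
\end{equation}
For the rectangle, $\ell_1=1-e^{-\xi}$, $m_1=2\xi$ and
\[
 m_2=\int X(1-2\partial_x^2)^{-1}X\dd x=2\xi-\sqrt2\,(1-e^{-\sqrt2\xi}).
\]
With $j=1$ this proves~\eqref{first}.

Now normalize the rectangle to unit area, so that its threshold is $2\xi\Uq$. In Fourier variables, $\ell_2$, $m_2$ and $m_3$ are integrals of positive kernels times factors $\sin(k\xi)/(k\xi)$. By dominated convergence they tend, as $\xi\to0$, to their values for a Dirac profile, which we now show to be finite. With $G_t$ the heat kernel, that profile gives
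\[
 u_1=e^{-t}G_t,\qquad u_2=e^{-t}\int_0^t\frac{e^{-r}}{\sqrt{8\pi r}}\,G_{t-r/2}\dd r .
\]
Hence $m_2=1/\sqrt8$. Substituting $r=qt$ and integrating over $t$, we find
\[
 \ell_2=\frac1{4\pi}\int_0^1\frac{\dd q}{(1+q)\sqrt{q(2-q)}}=\frac1{6\sqrt3},\qquad
 m_3=\frac1{2\pi}\int_0^1\frac{\dd q}{(1+q)\sqrt{q(4-q)}}=\frac{\arctan\sqrt{5/3}}{\pi\sqrt5}.
\]
Equation~\eqref{low} with $j=2$ now gives~\eqref{charge}.

The quadratic theory of Ref.~\cite{BISB} retains the even stable mode $V_3=5\sech^3(x/2)-4\sech(x/2)$, with eigenvalue $-3/4$. The required integrals are $\int V_3^2=32/3$, $\int V_3\hat u=-3\pi/8$ and $\int V_1V_3^2=43\pi/64$. For a point charge $Q$ its criticality condition reads
\[
 Q-\frac{9\pi}8+\frac{43\pi/64}{5/4+3/2}\Big[\frac3{32}\Big(Q+\frac{3\pi}8\Big)\Big]^2=0 ,
\]
with positive root $Q=3.39\ldots$

\section{Comparison of the cubic and quadratic equations}\label{finite}

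For $u\ge0$,
\[
 f(u)=(1-\theta)u(u-\theta)-u(u-\theta)^2\le(1-\theta)u(u-\theta).
\]
Comparison and rescaling give the left inequality in~\eqref{bracket}.

For the right inequality we need a bound on the threshold solution of~\eqref{quad}. We derive it by the method of Li and Yau~\cite{LY}; see Ref.~\cite{CCK} for power nonlinearities. Let $0<z<\Uq$. For small $\epsilon>0$ the datum $zX+\epsilon$ lies below $\Uq$ and still gives a decaying solution, with $u\ge\epsilon e^{-t}$. Put $w=\ln u$ and $W=w_{xx}+u/4$. Differentiating $w_t=w_{xx}+w_x^2+u-1$, we obtain
\[
 W_t-W_{xx}-2w_xW_x=2W^2+\tfrac18u^2-\tfrac14u+\tfrac12uw_x^2\ge2W^2-\tfrac18 .
\]
Both $W$ and $w_x$ are bounded on compact intervals of positive times. We compare with $-\frac14\coth\frac{t-t_0}2$ and let $t_0\to0$, to find $W\ge-\frac14\coth\frac t2$. Hence
\[
 u_t/u\ge\tfrac34u-1-\tfrac14\coth(t/2).
\]
If the right-hand side were positive at some point, $u$ would increase there for all later times, contradicting decay. This gives the first of the bounds
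\[
 u\le\frac53+\frac2{3(e^t-1)},\qquad u\le\frac1{1-(1-1/\Uq)e^t}.
\]
The second is comparison with a uniform solution, valid while its denominator is positive. Note that $\Uq>1$ by~\eqref{first}. The first bound decreases, the second increases, and both equal $\frac53\Uq$ when $e^t=1+2/[5(\Uq-1)]$. Letting $\epsilon\to0$ and $z\nearrow\Uq$, we see that the threshold solution $\tilde u$ is global and satisfies $\tilde u\le\frac53\Uq$. It does not decay, because $\B$ is open.

Take $\xi=x_s\sqrt\theta$, and let $\chi$ be the larger root of $\chi(1+\theta-\chi)=\frac53\theta\Uq$. The function $\underline u=(\theta/\chi)\,\tilde u(x\sqrt\theta,\theta t)$ solves $\underline u_t=\underline u_{xx}-\theta\underline u+\chi\underline u^2$ and satisfies $\underline u\le1+\theta-\chi$. In that range $f(\underline u)\ge-\theta\underline u+\chi\underline u^2$. So $\underline u$ is a nondecaying subsolution of~\eqref{ZFK}, and $U^*\le\theta\Uq/\chi$. This completes the proof of~\eqref{bracket}.

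\end{document}
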